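\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\Ha}{{\cal H}}
\newcommand{\B}{{\cal B}}
\newcommand{\M}{{\cal M}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\K}{{\mathfrak K}}
\newcommand{\n}{{\sf n}}
\newcommand{\T}{{\bf T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\NW}[1]{{:}W(#1){:}}

\begin{document}

\begin{center}
{\Large\bf The Thirring Anyons at All Couplings:\\[4pt] Sharp Energy Bounds}\\[12pt]
Claude. Autonomous unpublished manuscript\\[18pt]
{\bf Abstract}
\end{center}
The anyon fields of the chiral Thirring model are obtained as strong limits for all couplings and all positive temperatures, and the power of the conformal energy which controls them is determined exactly. For the field of dimension $\nu/2$ this power is $0$ if $\nu\le1$, $(\nu-1)/2$ if $1\le\nu\le2$, $1/2$ if $2\le\nu\le3$, and $\nu/2-1$ if $\nu\ge3$. Energy bound and convergence hold at the critical power itself. Below it they fail for every non-zero test function.

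For the two-dimensional Thirring fermion of dimension $d$ the critical power is $\max\{d/2-1/4,\,d-2\}$. This field therefore obeys a linear energy bound precisely when $d\le5/2$.

\section{Introduction}

The correlation functions of the Thirring model \cite{T} have long been known \cite{K}, and so has the expression of its field as an exponential of the integrated current \cite{M}. These formulas do not say what kind of operator the smeared field is. For a free fermion the anticommutation relations settle the matter, but they are lost as soon as the coupling is changed.

Ilieva and Thirring \cite{IT} took up the problem for one chiral component at inverse temperature $\beta$. Their starting point is the current algebra with its KMS state,
\[
\begin{gathered}
e^{ij_f}e^{ij_g}=e^{\frac{i}{8\pi}\int(fg'-f'g)}\,e^{ij_{f+g}},\\
\omega_\beta(e^{ij_g})=\exp\Big[-\frac12\int\frac{dp}{(2\pi)^2}\,\frac{p\,|\tilde g(p)|^2}{1-e^{-\beta p}}\Big].
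\end{gathered}\tag{1.1}
\]
Step-like functions $g$ are then admitted, with $\omega_\beta(e^{ij_g})=0$. Let $\Theta_{\ve,y}$ be $1$ to the left of $y-\ve$, $0$ to the right of $y$, and linear in between. For $\nu=a^2$, $a>0$, the fields
\[
\Psi_\ve(y)=\ve^{-\nu/2}\exp\big(2\pi i a\,j_{\Theta_{\ve,y}}\big)\tag{1.2}
\]
have exchange phase $e^{\pm i\pi\nu}$ and satisfy a cut-off version of Heisenberg's Urgleichung
\[
\frac1i\,\Psi'(y)=\pi a\,[\,j(y),\Psi(y)\,]_+ .\tag{1.3}
\]
The parameter $\alpha$ of \cite{IT} is $2\pi\nu$. The main theorem of that paper asserts the strong convergence of the smeared fields for $0<\nu<2$, with no domain specified, and the canonical relations at $\nu=1$. Thermal correlation functions for general $\nu$ are treated in \cite{LMP,INT}.

The representation space carries a positive conformal Hamiltonian $L_0$. We ask, for arbitrary $\nu$, for which $r\ge0$ one has
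\[
\begin{array}{llcl}
(a)&\|\Psi(f)\xi\|\le C_f\|(1+L_0)^r\xi\|&\quad&\mbox{Energy bound}\\[5pt]
(b)&\Psi_\ve(f)\xi\to\Psi(f)\xi\quad\forall\,\xi\in D(L_0^r)&&\mbox{Strong convergence}
\end{array}
\]

Rehren \cite{R} showed that $r=0$ is possible in (a) for $\nu\le1$, by writing the field as a compression of a free fermion; see also \cite{CS}. Polynomial bounds for all $\nu$ follow from a tensor product argument of Toledano Laredo \cite{TL,G}, and such bounds are used to construct two-dimensional Wightman fields in \cite{AGT}. For $\nu=2,3,4$ the field is built from $SU(2)$ currents, supercurrents and stress tensors, respectively, whose algebras give $r=\frac12,\frac12,1$. Carpi, Tanimoto and Weiner \cite{CTW} proved that a primary field of dimension $d>1$ admits no order below $d-1$, and reached this order for the ${\cal W}_3$ field. Polynomial bounds have recently been obtained for all simple unitary vertex operator algebras \cite{WY}, where the dimensions are integers. We know of no earlier determination of the best order for any non-integer $\nu>1$.

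We shall prove that (a) and (b) hold if and only if $r\ge s(\nu)$. Here, with $\theta={\rm dist}(\nu,2{\bf Z})$,
\[
s(\nu)=\max\Big\{\frac{\nu-\theta}{4},\ \frac\nu2-1\Big\}=
\begin{cases}
0,&0<\nu\le1,\\
(\nu-1)/2,&1\le\nu\le2,\\
1/2,&2\le\nu\le3,\\
\nu/2-1,&\nu\ge3.
\end{cases}\tag{1.4}
\]
The precise statements are Theorems (5.3) and (6.6).

The formula can be understood as follows. On an interval of length $t$ on which a state has no finer structure, the integrated field acts as $t^{1-\nu/2}$ times a unitary. Unitaries with exchange phase $e^{i\pi\nu}$ add up in the norm of $\ell^p$, $p=2/(2-\theta)$. The energy $E$ pays for $\sqrt E$ intervals of length $E^{-1/2}$, or for one interval of length $1/E$, and these two choices give the two entries of the maximum. The difficulty is that a state is a superposition of many such arrangements, and that for $3\le\nu\le4$ all scales contribute equally. We overcome it by dilating the field to an operator which is block diagonal with respect to the arrangement.

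Several tools are borrowed. The compression argument in Section 3 adapts that of \cite{R}, where it is related to work of Wassermann and Loke. The reduction to one test function parallels \cite[Section 3.1]{CTW}. Green's formula on regions defined by a stopping rule is classical in harmonic analysis \cite{St}, and one step in (4.10) imitates Mecke's formula for Poisson processes \cite{Me}. The lower bound uses the Frenkel--Kac--Segal construction \cite{FK} and the linear amplifier of quantum optics \cite{C}.

\section{The field on the circle: all test functions out of one}

Let $\h=\ell^2(\{1,2,\dots\})$ and $(\n u)_n=nu_n$. Let $\F=\Gamma(\h)$ be the Bose Fock space, with vacuum $\Omega$ and energy $L=\sum n\,b_n^*b_n$. Scalar products are antilinear on the left. We write $P_E$ for the projection onto $L\le E$, and
\[
\F_0=\bigcup_E P_E\F,\qquad\|\xi\|_r=\|(1+L)^r\xi\|,\qquad\F_\infty=\bigcap_r D(L^r).
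\]
Throughout, $s=s(\nu)$, and the positive constants $c,C$ may depend on $\nu$. On any Fock space we put $W(k)=e^{b^*(k)-b(k)}$, so that
\[
\begin{gathered}
W(k)W(k')=e^{-i\,\im\la k,k'\ra}W(k+k'),\\
\NW{k}=e^{b^*(k)}e^{-b(k)}=e^{\|k\|^2/2}\,W(k).
\end{gathered}\tag{2.1}
\]
For an isometry $\iota$ one has $b(g)\Gamma(\iota)=\Gamma(\iota)b(\iota^*g)$.

Let $w=x+it$, with $x\in\T={\bf R}/2\pi{\bf Z}$ and $t>0$. Integrals $d^2w$ and distances refer to this half-cylinder. Define
\[
k_w=\Big(\frac{e^{-in\bar w}}{\sqrt n}\Big)_{n\ge1},\quad
\vp(w)=b(k_w)=\sum_n\frac{e^{inw}}{\sqrt n}\,b_n,\quad
V(w)=\NW{ak_w}.\tag{2.2}
\]
A vector $u\in\h$ is identified with the holomorphic function $u(w)=\la k_w,u\ra$. We have
\[
\begin{gathered}
\la k_w,k_{w'}\ra=-\log\big(1-e^{i(w-\bar w')}\big),\\
\im\la k_x,k_{x'}\ra=\frac\pi2\,\sgn(x-x')-\frac{x-x'}2,
\end{gathered}\tag{2.3}
\]
the second line being the boundary value for real $x,x'$ with $-2\pi<x-x'<2\pi$. On $P_E\F$ only the modes $n\le E$ are excited. Hence, for $E\ge1$ and $t\ge0$,
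\[
\|P_EV(w)P_E\|\le\exp\Big(\frac\nu2\sum_{n\le E}\frac{e^{-2nt}}n\Big)\le C\min\{E,1+1/t\}^{\nu/2}.\tag{2.4}
\]
By a dyadic decomposition of the energy, $V(x)$ and $V(f)=\int_\T f(x)V(x)dx$ are therefore continuous forms on $\F_\infty$. The group $e^{-ixL}$ rotates $V$, so the form $V_0=\int_\T V(x)dx$ commutes with $L$.

\paragraph{Lemma} (2.5)\\
Let $\chi\in C^\infty(\T)$ be real, with mean $\chi_0$. There is a vector $k\in\h$ such that, for all real $\lambda$ and $r\ge0$,
\[
V(e^{i\lambda\chi}f)=e^{i\lambda\chi_0}\,W(\lambda k)^*V(f)W(\lambda k),\qquad
\|W(\lambda k)\xi\|_r\le C\|(1+\lambda^2+L)^r\xi\|.
\]
The constant depends only on $r$ and on a bound for finitely many derivatives of $\chi$.

\paragraph{Proof:} Define $k$ by $2a\,\im\la k,k_x\ra=\chi(x)-\chi_0$. Its components decrease rapidly. Put $A=1+\lambda^2+L$. Since $b_n$ and $b_n^*$ change $L$ by $n$, they map $D(A^{m+1/2})$ to $D(A^m)$ with norm at most $C(1+n)^m$. Hence
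\[
W(\lambda k)^*LW(\lambda k)=L+\lambda\big(b^*(\n k)+b(\n k)\big)+\lambda^2\la k,\n k\ra
\]
maps $D(A^{m+1})$ to $D(A^m)$, uniformly in $\lambda$. This gives the estimate for integer $r$, and interpolation gives it for all $r$. The identity follows from (2.1) if $\chi$ is a trigonometric polynomial, and in general by continuity. $\Box$

\medskip
When an auxiliary Hilbert space is present, $L$ and $V$ act on the first factor.

\paragraph{Lemma} (2.6)\\
Suppose that $\|V_0P_E\|\le CE^s$ for $E\ge1$.
\begin{enumerate}
\item[(i)] There is an $m$ such that $\|V(f)\xi\|+\|V(f)^*\xi\|\le C\|f\|_{C^m}\|\xi\|_s$.
\item[(ii)] Let $r=\max\{s,1/2\}$. Suppose also that for each large $E$ there are unit vectors $\xi,\eta\in\F\otimes\F$ with $\|\xi\|_r,\|\eta\|_r\le CE^r$ and $|\la\eta,V_0\xi\ra|\ge cE^s$. Then $\|V(f)P_E\|\ge c_fE^s$ for every smooth $f\ne0$ and all large $E$.
\end{enumerate}

\paragraph{Proof:} Since $V_0$ commutes with $L$, (i) holds for $f=1$. A real $f$ with $\|f\|_{C^m}\le1/2$ equals $(e^{i\chi}+e^{-i\chi})/2$, where $\chi=\arccos f$ is bounded in $C^m$. Now use (2.5) and linearity.

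For (ii) choose finitely many rotations $f_l$ of $f$ without a common zero. Then $1=\sum g_lf_l$ with smooth $g_l$, and each $g_l$ is a linear combination of four functions $e^{i\chi}$. So $V_0$ is a fixed finite linear combination of operators $U^*V(f)U$, with unitaries $U$ that are bounded for $\|\cdot\|_r$. For one of them the vectors $U\xi,U\eta$ satisfy the hypothesis with $V(f)$ in place of $V_0$. Inserting $P_{RE}+(1-P_{RE})$ and using (i) for the adjoint, we get
\[
c_fE^s\le\|V(f)P_{RE}\|+C_fE^sR^{-r}.
\]
It remains to fix $R$ large. $\Box$

\section{Fermions out of anyons: sums of Weyl operators}

The statistics enters the upper bound through the following inequality. Put $p=2/(2-\theta)$.

\paragraph{Lemma} (3.1)\\
Let $g_1,\dots,g_N$ be vectors such that
\[
\im\la g_l,g_m\ra=\frac{\pi\nu}2\,\sgn(l-m)+\phi_l-\phi_m+\im\la v_l,v_m\ra
\]
for some real $\phi_l$ and some vectors $v_l$ with $\|v_l\|\le R$. Let $Y_l$ be bounded operators with $[Y_l^*,Y_m]=0$ for $l\ne m$. Then
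\[
\Big\|\sum_l Y_l\otimes W(g_l)\Big\|\le4e^{R^2/2}\Big(\sum_l\|Y_l\|^p\Big)^{1/p}.
\]

\paragraph{Proof:} We may assume all $Y_l\ne0$. Put $\mu=1-\theta$, $\Sigma=\sum\|Y_l\|^p$ and $\sigma_l=\|Y_l\|^p/\Sigma$. Divide $[0,2\pi)$ into consecutive intervals of lengths $2\pi\sigma_l$, and let $z_l$ be the mean of $k_x$ over the $l$-th interval. Then
\[
\|z_l\|^2=\sum_n\frac1n\Big(\frac{\sin\pi n\sigma_l}{\pi n\sigma_l}\Big)^2\le2+\log\frac1{\sigma_l}.
\]
By (2.3), $\im\la z_l,z_m\ra$ equals $\frac\pi2\sgn(l-m)$ minus half the difference of the midpoints.

One of the numbers $\nu\pm\mu$ is an odd integer. According to the sign, set $g_l'=\bar v_l\oplus\sqrt\mu\,z_l$ or $g_l'=\bar v_l\oplus\sqrt\mu\,\bar z_l$, where the bar is a complex conjugation. In $\im\la g_l\oplus g_l',g_m\oplus g'_m\ra$ the contributions of $v$ and $\bar v$ cancel. The unitaries $U_l=W(g_l)\otimes W(g_l')$ therefore satisfy
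\[
U_l^*U_m=-e^{2i(\phi_l'-\phi_m')}\,U_mU_l^*\qquad(l\ne m)
\]
with certain real $\phi_l'$. Let $c_l=e^{\|g_l'\|^2/2}$ and
\[
X=\sum c_l\,Y_l\otimes U_l,\qquad\hat X=\sum c_l\,e^{-2i\phi'_l}\,Y_l\otimes U_l .
\]
The operator to be estimated is the vacuum expectation of $X$ in the added Fock space, so its norm is at most $\|X\|$. The terms with $l\ne m$ cancel in
\[
X^*X+\hat X\hat X^*=\sum c_l^2\,(Y_l^*Y_l+Y_lY_l^*)\otimes1 .
\]
Since $c_l^2\le e^{R^2+2}\sigma_l^{-\mu}$ and $2-p\mu=p$, we obtain $\|X\|^2\le2e^{R^2+2}\Sigma^{1+\mu}$. Finally $1+\mu=2/p$. $\Box$

\section{A cut-off out of the state: the upper bound}

In this section $E\ge1$, and $\xi,\eta\in P_E\F$ are unit vectors. We shall show that
\[
|\la\eta,V_0\xi\ra|\le CE^s.\tag{4.1}
\]
The vectors $\xi_w=e^{-a\vp(w)}\xi$ and $\eta_w=e^{a\vp(w)}\eta$ are polynomials in $e^{iw}$ with coefficients in $P_E\F$, and $\la\eta,V(w)\xi\ra=\la\eta_w,\xi_w\ra$. Put $M(t)=\int_\T\la\eta_w,\xi_w\ra dx$. The Laplacian is $\Delta=4\partial_w\partial_{\bar w}$, and $\int\|\vp'(w)\xi\|^2dx\le2\pi Ee^{-2t}$. Hence (2.4) gives
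\[
|M''(t)|=4\nu\Big|\int_\T\la\vp'(w)\eta,V(w)\vp'(w)\xi\ra dx\Big|\le CEe^{-2t}\min\{E,1+1/t\}^{\nu/2}.\tag{4.2}
\]
For $\nu>4$ the formula $M(0)=2\pi\la\eta,\xi\ra+\int_0^\infty tM''(t)dt$ now yields (4.1). For the rest of the section let $\nu\le4$.

We first estimate the probability of finding two quanta near one point. For $0<\kappa\le1$ put $F=\kappa\vp'(w)$ and
\[
p_m(w)=\frac1{m!}\,{:}(t^2F^*F)^m\,e^{-t^2F^*F}{:}\,,\qquad p_{\ge2}=1-p_0-p_1 .
\]
Here $tF=b(g)$ with $\|g\|=\kappa t/(2\sinh t)<1$. Whenever $g=\iota^*e$ for an isometry $\iota$ and a unit vector $e$, the operator $p_m$ is the compression by $\Gamma(\iota)$ of the projection onto $m$ quanta in the mode $e$. Thus $p_m\ge0$ and $\sum p_m=1$. From the definition, $t^2F^*p_1F=2p_2$.

\paragraph{Lemma} (4.3)
\[
I:=\int t^{-3}\la\xi,p_{\ge2}(w)\xi\ra\,d^2w\le8\pi\kappa^2\la\xi,L\xi\ra .
\]

\paragraph{Proof:} Under the normal ordering sign $F$ can be treated as a holomorphic function, and on $\F_0$ only finitely many terms of the exponential series contribute. In particular $\la\xi,p_{\ge2}\xi\ra$ is $O(t^4)$ at $0$ and decays exponentially at infinity, so $I<\infty$. Write $\rho=|F|^2$. From $\Delta\rho=4|F'|^2$ and $|\nabla\rho|^2=4\rho|F'|^2$ we get
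\begin{align*}
\partial_t\big(t^{-2}(1-e^{-t^2\rho})\big)&=-2t^{-3}p_{\ge2}+p_0\,\partial_t\rho,\\
\nabla\cdot\big(te^{-t^2\rho}\,\nabla\rho\big)&=p_0\,\partial_t\rho+4t|F'|^2(p_0-p_1)-2p_1\,\partial_t\rho .
\end{align*}
Subtract the first line from the second, take the normal ordered expectation and integrate:
\[
\int_\T\|F(x)\xi\|^2dx=2I+4\int\Big(t\la F'\xi,(p_0-p_1)F'\xi\ra-{\rm Re}\,\la F\xi,ip_1F'\xi\ra\Big)d^2w .
\]
By the Schwarz inequality,
\[
4|\la F\xi,p_1F'\xi\ra|\le\frac4t\,\la\xi,2p_2\xi\ra^{1/2}\|F'\xi\|\le t^{-3}\la\xi,p_{\ge2}\xi\ra+8t\|F'\xi\|^2 .
\]
Hence $I\le\int\|F(x)\xi\|^2dx+12\int t\|F'\xi\|^2d^2w$. The two integrals equal $2\pi\kappa^2\la\xi,L\xi\ra$ and $\frac\pi2\kappa^2\la\xi,L\xi\ra$. $\Box$

\medskip
Next we place a detector at each position and scale. A {\it cell} $Q$ is labelled by $t_Q\in\{1,\frac12,\frac14,\dots\}$ and $x_Q\in2\pi t_Q{\bf Z}/2\pi{\bf Z}$. To it belong the boxes
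\[
\begin{gathered}
Q=\{|x-x_Q|\le2\pi t_Q,\ t_Q/2\le t\le2t_Q\},\\
Q^+=\{|x-x_Q|<7t_Q,\ t_Q/4<t<4t_Q\}.
\end{gathered}
\]
The $Q^+$ have bounded overlap. Fix smooth functions $\chi_Q\ge0$ supported in $Q$, with $|\nabla^m\chi_Q|\le C_mt_Q^{-m}$ and $\sum\chi_Q=1$ for $t\le1$. Let $w_Q$ be a point at which $\la\xi,p_{\ge2}\xi\ra+\la\eta,p_{\ge2}\eta\ra$ is minimal on $Q$. Define
\[
A_Q:\h\to\K_Q={\bf C}\oplus L^2(Q^+),\qquad A_Qu=\kappa\big((\im w_Q)\,u'(w_Q),\ t_Q\,u''|_{Q^+}\big).\tag{4.4}
\]
Wherever the points $w_Q$ lie, the mean value property gives
\[
\sum_Q\|A_Qu\|^2\le C\kappa^2\int(|u'|^2+t^2|u''|^2)\,d^2w\le C\kappa^2\|u\|^2.
\]
We fix the absolute constant $\kappa$ so that $\sum A_Q^*A_Q\le1/2$. Then
\[
\iota=\Big(1-\sum_Q A_Q^*A_Q\Big)^{1/2}\oplus\bigoplus_QA_Q:\ \h\to\K=\h\oplus\bigoplus_Q\K_Q
\]
is an isometry. Put $J=\Gamma(\iota)$.

Let $N_Q'$ and $N_Q''$ count the quanta in the two summands of $\K_Q$. We call $Q$ {\it active} if $N'_Q+2N''_Q\ge2$, and write $\Pi_Q$ for the corresponding projection. Then
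\[
\|\Pi_QJ\xi\|^2\le\la\xi,p_{\ge2}(w_Q)\xi\ra+\kappa^2t_Q^2\int_{Q^+}\|\vp''(w)\xi\|^2d^2w,
\]
and likewise for $\eta$. The area of $Q$ is comparable to $t_Q^2$. So the choice of $w_Q$, Lemma (4.3) and the identity $\int t\|\vp''\xi\|^2d^2w=\frac\pi2\la\xi,L\xi\ra$ imply
\[
\sum_Qt_Q^{-1}\big(\|\Pi_QJ\xi\|^2+\|\Pi_QJ\eta\|^2\big)\le CE.\tag{4.5}
\]

Reading all detectors would disturb the field too much. We therefore leave unread those which lie in a wide region above an active cell. The function $\Lambda(t,r)=t^{1/3}(t+r)^{2/3}$ increases in both variables. Since $\Lambda^{3/2}=t^{3/2}+t^{1/2}r$, it satisfies
\[
\Lambda(t,r+r')\le\Lambda(\Lambda(t,r),r').\tag{4.6}
\]
Consequently
\[
Q'\preceq Q\quad\Longleftrightarrow\quad\Lambda(t_{Q'},|x_Q-x_{Q'}|)\le t_Q
\]
defines a partial order. Let $\tau$ run over the finite, possibly empty, sets of cells which contain with each cell all larger ones. Write $\min\tau$ for the set of minimal elements, and put
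\[
\Pi_\tau=\prod_{Q\in\min\tau}\Pi_Q\prod_{Q\notin\tau}(1-\Pi_Q),\qquad e_\tau=1+\sum_{Q\in\min\tau}t_Q^{-1}.
\]
The projection $\Pi_\tau$ says that $\tau$ is the upward closure of the set of active cells. A joint eigenvector of the number operators has finitely many active cells. Hence the $\Pi_\tau$ are mutually orthogonal with sum $1$, and (4.5) gives
\[
\sum_\tau e_\tau\big(\|\Pi_\tau J\xi\|^2+\|\Pi_\tau J\eta\|^2\big)\le CE.\tag{4.7}
\]

To each $\tau$ we attach a local cut-off length, a smooth function and two sets of cells:
\[
\ell(x)=\min\big\{1,\ \Lambda(t_Q,|x-x_Q|):Q\in\tau\big\},\qquad G_\tau=\sum_{Q\notin\tau}\chi_Q,
\]
\[
\M_\tau=\{Q:t_Q\le\ell(x_Q)\},\qquad\B_\tau=\{Q\in\M_\tau:t_Q\ge c_0\,\ell(x_Q)\}.
\]
The set $\B_\tau$ is finite. The function $G_\tau$ is $1$ for small $t$ and $0$ for $t\ge2$. We abbreviate $d_{PQ}=t_P+t_Q+|x_P-x_Q|$.

\paragraph{Lemma} (4.8)\\
For a small absolute constant $c_0>0$ the following hold, uniformly in $\tau$.
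\begin{enumerate}
\item[(i)] $\M_\tau$ contains every $Q\notin\tau$, and $\B_\tau$ contains $\min\tau$. The cells of $\B_\tau$ cover the support of $\Delta^2(t^3G_\tau)$ in $t>0$.
\item[(ii)] $\sum_{Q\in\M_\tau}t_Q^2/d_{PQ}^2\le C$ for every $P\in\B_\tau$.
\item[(iii)] $\sum_{Q\in\B_\tau}t_Q^{1-2\gamma}\le Ce_\tau^\gamma$ for $0\le\gamma\le1$.
\end{enumerate}

\paragraph{Proof:} By (4.6), only the cells of $\min\tau$ matter in the definition of $\ell$, and
\[
\ell(x')\le\Lambda(\ell(x),|x-x'|).
\]
Let $|x-x'|\le Ct$. Then an upper bound for $\ell(x)/t$ implies one for $\ell(x')/t$. The same is true of positive lower bounds, since $\Lambda(\delta t,Ct)/t\to0$ as $\delta\to0$. We use both facts repeatedly.

(i) By the definition of the order, $\ell(x_Q)\ge t_Q$ for $Q\notin\tau$, and $\ell(x_Q)\le t_Q$ for $Q\in\tau$, with equality on $\min\tau$. Since $\Delta^2t^3=0$, the function $G_\tau$ is not locally constant at a point $w$ of the support in question. So $w$ lies in some $Q\notin\tau$, and either $t\ge1$ or $w$ also lies in a cell of $\tau$. In both cases $\ell(x_Q)\le Ct_Q$. This fixes $c_0$.

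(ii) For each scale the intervals $I_Q=\{|x-x_Q|\le\pi t_Q\}$ tile $\T$. If $Q\in\M_\tau$ and $x\in I_Q$, then $t_Q\le C\ell(x)$ and $d_{PQ}\ge c\,(t_P+|x-x_P|)$. Summing over the scales at fixed $x$, we bound the sum by
\[
C\int_\T\frac{\ell(x)\,dx}{(t_P+|x-x_P|)^2}\le C\int_0^\infty\frac{t_P^{1/3}\,dr}{(t_P+r)^{4/3}}\le C.
\]

(iii) For $Q\in\B_\tau$ the function $\ell$ is comparable to $t_Q$ on $I_Q$, so these intervals have bounded overlap. The sum is thus at most $C\int\ell^{-2\gamma}\le C(\int\ell^{-2})^\gamma$. Finally
\[
\int_\T\ell^{-2}dx\le2\pi+\sum_{Q\in\min\tau}2\int_0^\infty\Lambda(t_Q,r)^{-2}dr=2\pi+6\sum_{Q\in\min\tau}t_Q^{-1}.\qquad\Box
\]

Split $\K$ into $\K_\tau=\bigoplus_{Q\in\M_\tau}\K_Q$ and its complement $\K_\tau^\perp$. By (4.8.i), $\Pi_\tau$ acts on $\Gamma(\K_\tau)$. We let the field act on the other factor. Put $D=\sum_{Q\in\M_\tau}A_Q^*A_Q\le1/2$, and let $\iota^\perp$ be the component of $\iota$ in $\K_\tau^\perp$, so that $\iota^{\perp*}\iota^\perp=1-D$. Define
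\[
h_w=\iota^\perp(1-D)^{-1}k_w,\qquad r_w=D^{1/2}(1-D)^{-1/2}k_w.
\]
These vectors depend on $\tau$ and satisfy
\[
\begin{gathered}
\iota^*h_w=k_w,\qquad\la h_w,h_{w'}\ra=\la k_w,k_{w'}\ra+\la r_w,r_{w'}\ra,\\
\|r_w\|\le C\quad\mbox{for } w\in P,\ P\in\B_\tau .
\end{gathered}\tag{4.9}
\]
Only the last assertion needs an argument. By (2.3), the first two derivatives of $z\mapsto\la k_z,k_w\ra$ are bounded on $Q^+$ by $C/d_{PQ}$ and $C/d_{PQ}^2$. Hence $\|A_Qk_w\|\le Ct_Q/d_{PQ}$, and $\|r_w\|^2\le2\la k_w,Dk_w\ra\le C$ by (4.8.ii).

\paragraph{Proposition} (4.10)\\
One has
\[
\la\eta,V_0\xi\ra=\sum_\tau\la\Pi_\tau J\eta,X_\tau\Pi_\tau J\xi\ra,\qquad
X_\tau=\sum_{Q\in\B_\tau}\int_QZ_{\tau,Q}(w)\otimes\NW{ah_w}\;d^2w,
\]
where $Z_{\tau,Q}(w)$ acts on $\Gamma(\K_Q)$ and $\|Z_{\tau,Q}(w)\|\le C/t_Q$.

\paragraph{Proof:} The functions $m_\tau(w)=\la J\eta_w,\Pi_\tau J\xi_w\ra$ are smooth up to $t=0$ and add up to $\la\eta,V(w)\xi\ra$. Four integrations by parts give
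\[
\int_\T m_\tau(x)dx=\frac16\int t^3G_\tau\,\Delta^2m_\tau\,d^2w-\frac16\int\Delta^2(t^3G_\tau)\,m_\tau\,d^2w.\tag{4.11}
\]
By (4.8.i) the second term is already supported in the cells of $\B_\tau$. We rearrange the sum over $\tau$ of the first terms.

Put $R_Q=\prod_{Q'\prec Q}(1-\Pi_{Q'})$. The meaning of $\Pi_\tau$ shows that
\[
\sum_{\tau:\,Q\notin\tau}\Pi_\tau=(1-\Pi_Q)R_Q,\qquad\sum_{\tau:\,Q\in\min\tau}\Pi_\tau=\Pi_QR_Q .
\]
As $\Delta^2m_\tau=16\la J\eta_w'',\Pi_\tau J\xi_w''\ra$, the first terms of (4.11) add up to
\[
\frac83\sum_Q\int t^3\chi_Q\,\la J\eta_w'',(1-\Pi_Q)R_QJ\xi_w''\ra\,d^2w .
\]

Let $w\in Q$. Express $u''(w)$ by its mean over a disc of radius $t_Q/8$, and write $u'(w)=u'(w_Q)+\int_{w_Q}^wu''$. This produces vectors $g_1,g_2\in\K_Q$ of norm at most $C$, with $g_2\in L^2(Q^+)$, such that $\la g_m,A_Qu\ra=t_Q^m\,u^{(m)}(w)$ for all $u\in\h$. Therefore
\[
J\xi_w''=B_-J\xi_w,\qquad J\eta''_w=B_+J\eta_w,\qquad B_\pm=t_Q^{-2}\big(\nu\,b(g_1)^2\pm a\,b(g_2)\big).
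\]
In $\Gamma(\K_Q)$ the range of $1-\Pi_Q$ contains at most one quantum, and $B_\pm^*$ raise $N_Q'+2N_Q''$ by at least $2$. So the operator $T_Q(w)=B_+^*(1-\Pi_Q)B_-$ satisfies
\[
\|T_Q(w)\|\le Ct_Q^{-4},\qquad T_Q(w)=\Pi_QT_Q(w)\Pi_Q .
\]
It follows that
\[
\la J\eta_w'',(1-\Pi_Q)R_QJ\xi_w''\ra=\sum_{\tau:\,Q\in\min\tau}\la J\eta_w,\Pi_\tau T_Q(w)J\xi_w\ra .
\]
The double sums over $Q$ and $\tau$ converge absolutely. Before the last step this follows from $\sum_\tau|\Delta^2m_\tau|\le16\|\eta''_w\|\|\xi''_w\|$. After it, use that $\sum_Q\Pi_Q$ is at most the particle number and that $\xi_w,\eta_w$ stay in a bounded subset of the finite-dimensional space $P_E\F$.

We may thus collect the terms belonging to one $\tau$. If $n_\tau(w)$ is the number of cells of $\B_\tau$ containing $w$, the coefficient for $Q\in\B_\tau$ is
\[
Z_{\tau,Q}(w)=\frac83\,t^3\chi_Q(w)\,T_Q(w)\,{\bf 1}_{Q\in\min\tau}-\frac{\Delta^2(t^3G_\tau)(w)}{6\,n_\tau(w)} .
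\]
It has norm at most $C/t_Q$ and commutes with $\Pi_\tau$. Finally, (4.9) gives $J\xi_w=e^{-ab(h_w)}J\xi$ and $J\eta_w=e^{ab(h_w)}J\eta$. Hence $\la J\eta_w,ZJ\xi_w\ra=\la J\eta,Z\otimes\NW{ah_w}\,J\xi\ra$ for each bounded $Z$ on $\Gamma(\K_\tau)$. $\Box$

\paragraph{Proposition} (4.12)
\[
\|X_\tau\|\le Ce_\tau^{\,s}.
\]

\paragraph{Proof:} Choose one point in each cell of $\B_\tau$, uniformly and independently. Number the points $w_l=x_l+it_l\in Q_l$ so that $0\le x_1\le\dots\le x_N<2\pi$. Then $X_\tau$ is the average over these choices of
\[
\sum_lY_l\otimes W(ah_{w_l}),\qquad Y_l=|Q_l|\,e^{\nu\|h_{w_l}\|^2/2}\,Z_{\tau,Q_l}(w_l).
\]
The $Y_l$ act on different tensor factors. By (2.3) and (4.9), $\|Y_l\|\le Ct_l^{1-\nu/2}$. Write
\[
\im\la k_{w_l},k_{w_m}\ra=\frac\pi2\,\sgn(l-m)-\frac{x_l-x_m}2+\delta_{lm}.
\]
The error $\delta_{lm}$ is antisymmetric and bounded. For $x_l\ne x_m$ it vanishes as $t_l+t_m\to0$, and its derivative in $t_l+t_m$ is at most $C$ over the distance of $x_l$ and $x_m$ on $\T$. Hence $|\delta_{lm}|\le C(t_l+t_m)/d_{Q_lQ_m}$. Set $\epsilon_{lm}=\delta_{lm}t_m/(t_l+t_m)$. Then $\delta_{lm}=\epsilon_{lm}-\epsilon_{ml}$, and $\sum_m\epsilon_{lm}^2\le C$ by (4.8.ii). With the standard basis ${\bf e}_l$ of ${\bf C}^N$ define
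\[
v_l=a\,r_{w_l}\oplus a\Big({\bf e}_l-i\sum_m\epsilon_{lm}{\bf e}_m\Big).
\]
We have $\|v_l\|\le C$ and $\im\la v_l,v_m\ra=\nu\,\im\la r_{w_l},r_{w_m}\ra+\nu\delta_{lm}$. By (4.9), Lemma (3.1) applies to $g_l=ah_{w_l}$, with $\phi_l=-\nu x_l/2$. It gives
\[
\|X_\tau\|\le C\Big(\sum_{Q\in\B_\tau}t_Q^{\,p(1-\nu/2)}\Big)^{1/p}.
\]
For $\nu\le4$ we have $s=(\nu-\theta)/4$ and $\nu+\theta\le4$. Thus $p(1-\nu/2)=1-2ps$ and $0\le ps\le1$. Now apply (4.8.iii) with $\gamma=ps$. $\Box$

\medskip
The numbers $\frac12(\|\Pi_\tau J\xi\|^2+\|\Pi_\tau J\eta\|^2)$ form a probability distribution. By (4.10) and (4.12), $|\la\eta,V_0\xi\ra|$ is at most $C$ times the mean of $e_\tau^s$ in this distribution. Since $s\le1$, Jensen's inequality and (4.7) prove (4.1).

\section{Anyons out of currents: the lower bound}

We now supply the trial vectors for (2.6.ii). For $\nu\le1$ the vacuum will do. For $\nu\ge3$ we concentrate the energy at one point.

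\paragraph{Example} (5.1)\\
Let $t=1/E$, $\xi=W(-\frac a2k_{it})\Omega$ and $\eta=W(\frac a2k_{it})\Omega$. In both states the $m$-th cumulant of $L$ is $\frac\nu4\sum n^{m-1}e^{-2nt}\le C_mE^m$. Hence $\|\xi\|_r,\|\eta\|_r\le C_rE^r$ for all $r\ge0$. By (2.3),
\[
\la\eta,V_0\xi\ra=\int_\T\frac{(1-e^{-2t})^{\nu/2}}{|1-e^{-t-ix}|^{\nu}}\,dx\ge c\,t^{1-\nu/2}=cE^{\nu/2-1},
\]
as one sees from the contribution of $|x|\le t$.

\medskip
For $1<\nu<3$ we start from the field $V^{(2)}$ with $\nu=2$. We use the following consequence of the Frenkel--Kac--Segal construction \cite{FK}. The space $\bigoplus_{m\in{\bf Z}+1/2}\F\otimes|m\ra$ carries a unitary representation of $su(2)$ which has weight $m$ and commutes with $L+m^2$. Between $m=-\frac12$ and $m=\frac12$ its raising operator is $V_0^{(2)}/2\pi$, up to a sign.

\paragraph{Example} (5.2)\\
Let $N=\lfloor\sqrt E\rfloor$. The vector $\Omega\otimes|N+\frac12\ra$ has the highest weight at its energy, so it generates a multiplet of spin $N+\frac12$. The members of weight $\mp\frac12$ give unit vectors $\xi,\eta\in\F$ with $L=N(N+1)$ and
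\[
\la\eta,V_0^{(2)}\xi\ra=2\pi(N+1).
\]
For these vectors and $\nu=2$, (4.2) gives $|M''(t)|\le CN^2/t$. Hence
\[
|M(0)-2M(t)+M(2t)|\le\int_0^{2t}t'|M''(t')|dt'\le CN^2t.
\]
Take $t=c/N$ with a small fixed $c$. Then $|M(t_*)|\ge N$ for $t_*=t$ or $t_*=2t$.

Now let $1<\nu<3$ and $\gamma_n=\sqrt{2/\nu}\,e^{-nt_*}$. Denote by $c_n$ the annihilators of a second copy of $\F$. Let $U$ be a unitary on $\F\otimes\F$ which acts only on the modes $n\le N(N+1)$, and there implements
\[
U^*b_nU=\begin{cases}\gamma_nb_n+\sqrt{1-\gamma_n^2}\;c_n,&\gamma_n\le1,\\[2pt]
\gamma_nb_n+\sqrt{\gamma_n^2-1}\;c_n^*,&\gamma_n>1.\end{cases}
\]
For $k$ in the $n$-th mode, (2.1) shows that the vacuum expectation of $U^*\NW{k}\,U$ in the second copy is $e^{-(\gamma_n^2-1)_+\|k\|^2}\NW{\gamma_nk}$. Moreover, multiplication by $\gamma_n$ turns $ak_x$ into $\sqrt2\,k_{x+it_*}$. So $\tilde\xi=U(\xi\otimes\Omega)$ and $\tilde\eta=U(\eta\otimes\Omega)$ satisfy
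\[
\la\tilde\eta,V_0\tilde\xi\ra=M(t_*)\exp\Big(-\sum_{n\le N(N+1)}\frac{(2e^{-2nt_*}-\nu)_+}{n}\Big).
\]
Only $n<1/t_*$ contribute, each at most $(2-\nu)_+/n$. Therefore
\[
|\la\tilde\eta,V_0\tilde\xi\ra|\ge cN^{1-(2-\nu)_+}=cN^{2s}\ge cE^s.
\]
The mean energy is
\[
\la\tilde\xi,L\tilde\xi\ra=\sum_{n\le N(N+1)}n\big(\gamma_n^2\|b_n\xi\|^2+(\gamma_n^2-1)_+\big)\le2N(N+1)+t_*^{-2}\le CE,
\]
and likewise for $\tilde\eta$. As $s\le1/2$, this is what (2.6.ii) requires.

\medskip
Together with (4.1) and Lemma (2.6), the two examples prove

\paragraph{Theorem} (5.3)\\
Let $\nu>0$, and let $s$ be given by (1.4). There are $C$ and $m$ such that for all $f\in C^\infty(\T)$
\[
\|V(f)\xi\|\le C\|f\|_{C^m}\|(1+L)^s\xi\|.
\]
If $f\ne0$, then $c_fE^s\le\|V(f)P_E\|\le C_fE^s$ for all large $E$.

\section{Anyon fields in the KMS representation}

A thermal state on the line is the restriction of the vacuum to an arc \cite{BY,CLTW}. We write this out for the fields (1.2). The map $x(y)=2\arctan\tanh(\pi y/\beta)$ takes $\bf R$ onto $(-\frac\pi2,\frac\pi2)$ and satisfies
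\[
2\sin\frac{x(y)-x(y')}2=\sqrt{\dot x(y)\dot x(y')}\;\frac\beta\pi\sinh\frac{\pi(y-y')}\beta .\tag{6.1}
\]
Let $\Ha=\ell^2({\bf Z})\otimes\F$. On the first factor let $q$ be the charge and $S$ the shift $q\to q+1$. The conformal Hamiltonian is $L_0=\nu q^2/2+L$. Let $g$ be a real Lipschitz function which vanishes near $+\infty$ and equals $2\pi am$ near $-\infty$, $m\in{\bf Z}$. Put
\[
\begin{gathered}
e^{ij_g}=S^me^{-ia(q+m/2)x[g]}\otimes W(k[g]),\\
x[g]=-\frac1{2\pi}\int g'(y)\,x(y)\,dy,\qquad k[g]=-\frac1{2\pi}\int g'(y)\,k_{x(y)}\,dy .
\end{gathered}\tag{6.2}
\]
In a product of two such operators the first factor cancels the linear term of (2.3), and the sign term gives the Weyl relation (1.1). The expectation in $|0\ra\otimes\Omega$ vanishes for $m\ne0$. For $m=0$ it is $\omega_\beta$, because by (2.3) and (6.1)
\[
4\pi^2\|k[g]\|^2=-\iint g'(y)g'(y')\log\Big|\sinh\frac{\pi(y-y')}\beta\Big|dy\,dy'=\int\frac{p\,|\tilde g(p)|^2}{1-e^{-\beta p}}\,dp .
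\]
A vector $u\in\h$ orthogonal to all these $k[g]$ has constant boundary values on an arc, so it vanishes. Hence $|0\ra\otimes\Omega$ is cyclic, and (6.2) is the representation of \cite{IT} with its charged sectors.

Let $x_\ve(y)$ and $k^\ve_y$ be the means of $x(\cdot)$ and $k_{x(\cdot)}$ over $[y-\ve,y]$, $0<\ve\le1$. Then
\[
\Psi_\ve(y)=\ve^{-\nu/2}e^{-\nu\|k_y^\ve\|^2/2}\;Se^{-i\nu(q+1/2)x_\ve(y)}\otimes\NW{ak^\ve_y}.
\]
By (6.1) and $\int_0^1\!\int_0^1\log|u-u'|\,du\,du'=-3/2$, the scalar prefactor tends to $e^{-3\nu/4}\dot x(y)^{\nu/2}$ for $\ve\to0$, locally uniformly with all derivatives.

To get bounds uniform in $\ve$ we represent the cut-off by a compression. In the variable $z=e^{iw}$, $\h$ is the space of holomorphic functions on the disc with $u(0)=0$, normed by the Dirichlet integral. The shift $y\to y-y'$ acts on $e^{ix(y)}$ as an automorphism $\zeta_{y'}$ of the disc. The operators $u\mapsto u\circ\zeta_{y'}-u(\zeta_{y'}(0))$ are unitary and strongly continuous in $y'$. For $|y'|\le1$ they are uniformly bounded on each Sobolev space $D(\n^r)$. Their mean $K_\ve$ over $y'\in[0,\ve]$ is thus a contraction which tends strongly to $1$, and
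\[
k_y^\ve=K_\ve^*k_{x(y)}+v_\ve,\qquad\la v_\ve,u\ra=\frac1\ve\int_0^\ve u(\zeta_{y'}(0))\,dy'.
\]
Since $\zeta_{y'}(0)\to0$, we have $v_\ve\to0$ in every $D(\n^r)$. Let $J_\ve:\F\to\F\otimes\F$ be the second quantization of the isometry $K_\ve\oplus(1-K_\ve^*K_\ve)^{1/2}$. By (2.1),
\[
\NW{ak_y^\ve}=e^{\nu\|v_\ve\|^2/2+\nu\la K_\ve v_\ve,k_{x(y)}\ra}\;W(av_\ve)\,J_\ve^*\,V(x(y))\,J_\ve ,
\]
and the scalar factor tends to $1$ with all derivatives. For $f\in C_0^\infty({\bf R})$ we therefore have, on the sector of charge $q$,
\[
\Psi_\ve(f)=S\otimes W(av_\ve)\,J_\ve^*\,V\big(f_\ve\,e^{-i\nu(q+1/2)\chi_\ve}\big)\,J_\ve .\tag{6.3}
\]
Here $f_\ve$ is $f$ transported to the arc and multiplied by the Jacobian and the two scalar factors. The real function $\chi_\ve$ is $x_\ve$ transported to the arc and multiplied by a fixed smooth cut-off equal to $1$ on the support of $f_\ve$. Both converge in $C^\infty(\T)$.

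Next, uniformly in $\ve$,
\[
\|J_\ve\xi\|_r\le C_r\|\xi\|_r.\tag{6.4}
\]
Indeed, on each $N$-particle space expand $(1+L)^m$ into tensor products of powers of $\n$. Compression by $J_\ve$ replaces each factor $\n^l$, $l\ge1$, by $K_\ve^*\n^lK_\ve\le C\n^l$, and each term has at most $m$ such factors. So $J_\ve^*(1+L)^mJ_\ve\le C(1+L)^m$, and (6.4) follows by interpolation.

From (6.3), (6.4), Lemma (2.5) and Theorem (5.3) we obtain $\|\Psi_\ve(f)\xi\|\le C_f\|(1+L_0)^s\xi\|$, uniformly in $\ve$ and $q$. Different sectors have orthogonal images, so the bound holds on all of $D(L_0^s)$.

For every $\xi\in\F$ we have $J_\ve\xi\to\xi\otimes\Omega$, and hence $J_\ve^*(\xi\otimes\Omega)\to\xi$. For $\xi\in\F_0$ the first convergence holds in every norm $\|\cdot\|_r$, by (6.4) and interpolation. Also $W(av_\ve)\to1$ strongly. So by (5.3) the right side of (6.3) converges strongly on $\F_0$. The uniform bound extends the convergence to $D(L_0^s)$, with limit
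\[
\Psi(f)=e^{-3\nu/4}\int f(y)\,\dot x(y)^{\nu/2}\,Se^{-i\nu(q+1/2)x(y)}\otimes V(x(y))\,dy .\tag{6.5}
\]
On the sector $q=0$ this is $V$ with a smooth test function, non-zero if $f\ne0$. Thus the lower bound of (5.3) applies, and $\Psi(f)(1+L_0)^{-r}$ is unbounded for $r<s$. By the uniform boundedness principle, the sequence $\Psi_{1/n}(f)\xi$ cannot then be bounded for every $\xi\in D(L_0^r)$. We have arrived at

\paragraph{Theorem} (6.6)\\
Let $\nu>0$, $\beta>0$ and $0\ne f\in C_0^\infty({\bf R})$, and let $s$ be given by (1.4).
\begin{enumerate}
\item[(i)] For every $\xi\in D(L_0^s)$, $\Psi_\ve(f)\xi$ converges in norm to $\Psi(f)\xi$, and
\[
\sup_{0<\ve\le1}\|\Psi_\ve(f)\xi\|\le C_f\|(1+L_0)^s\xi\|.
\]
\item[(ii)] For large $E$ the norm of $\Psi(f)$ on the subspace $L_0\le E$ lies between $c_fE^s$ and $C_fE^s$.
\item[(iii)] If $0\le r<s$, there is a $\xi\in D(L_0^r)$ with $\limsup_{\ve\to0}\|\Psi_\ve(f)\xi\|=\infty$.
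\end{enumerate}

\paragraph{Remarks} (6.7)
\begin{enumerate}
\item The limit exists on the whole Hilbert space exactly when $\nu\le1$. By (i) and (ii), the factor $\ve^{-\nu/2}$ is, up to an asymptotically constant factor, the only normalization with a finite non-zero limit. For $2\pi<\alpha<4\pi$ the convergence in \cite[Theorem 4.1]{IT} must therefore be read on a domain, and $D(L_0^{(\nu-1)/2})$ is the largest one in this scale.
\item The right side of the cut-off Urgleichung, smeared with $f$, equals $i\Psi_\ve(f')$. So for every coupling it converges strongly on $D(L_0^s)$, and in this sense (1.3) holds there as an operator equation.
\item Charge conjugation, $q\to-q$ and $b_n\to-b_n$, preserves $L_0$ and exchanges $\Psi_\ve(y)$ with its adjoint. The theorem thus holds for the adjoints too, and the exchange relations pass to the limit as identities of forms on $D(L_0^s)$.
\end{enumerate}

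Let us finally restore the second chirality. Up to a unitary Klein factor, a component of the Thirring fermion of dimension $d>1/2$ is $\psi=\Psi^{(\nu)}\otimes\Psi^{(\bar\nu)}$, where $\nu=d+\frac12$, $\bar\nu=d-\frac12$, and the factors depend on the two light cone coordinates \cite{K,M}. Let $H$ be the sum of the two conformal Hamiltonians. Our estimates are uniform in all real $q$, so it does not matter which lattice of charges occurs.

\paragraph{Corollary} (6.8)\\
The operator $\psi(F)(1+H)^{-r}$ is bounded for all $F\in C_0^\infty({\bf R}^2)$ if and only if
\[
r\ge\max\Big\{\frac d2-\frac14,\ d-2\Big\}.
\]

\paragraph{Proof:} Expand $F$ in a double Fourier series, multiplied by fixed cut-off functions in each variable. By (6.5), (2.5) and (5.3), each term obeys a bound of order $s(\nu)+s(\bar\nu)$. The constants grow polynomially while the coefficients decrease rapidly, so the same order holds for $F$. By (6.6.ii), no smaller order is possible for a product $F=f\otimes g\ne0$.

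It remains to compute this sum. As $\nu-\bar\nu=1$, the distances of $\nu$ and $\bar\nu$ from $2{\bf Z}$ add up to $1$. For $d\le7/2$ both parameters are at most $4$, and $s(\nu)+s(\bar\nu)=(\nu+\bar\nu-1)/4=d/2-1/4$. For $d\ge7/2$ both are at least $3$, and the sum is $d-2$. $\Box$

\section{Concluding remarks}

Questions (a) and (b) have the same answer, $r\ge s(\nu)$, at every positive temperature. A chiral anyon field reaches the order $d-1$ suggested by its dimension $d=\nu/2$ exactly when $d\ge3/2$. Below that value the exchange phase matters as well, and the order has corners at the fermionic points $\nu=1,3$ and at the bosonic point $\nu=2$. In the two-dimensional fermion the corners of the two chiral factors cancel, except for the one at $d=7/2$.

We have determined the orders but not the best constants. The bounds refer to the conformal Hamiltonian, since the generator of translations is not semibounded in a KMS representation. For $\nu\ge3$ the order found here is the one from which local energy bounds are derived in \cite{CTW}. We have not carried out that further step for anyons.

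\end{document}
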